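\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\begin{document}

\title[Non-cancellation for stably free modules and 2-complexes]{A short proof of non-cancellation for \\ stably free modules and 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicholson proved that non-free stably free $\Z G$-modules occur in every positive rank, and that finite $2$-complexes with no $S^2$ wedge summand occur arbitrarily far above the minimal Euler characteristic. This answered Problem D5 of Wall. We give a short, self-contained proof of these theorems in their general form, with infinitely many examples in each rank, level and dimension. The examples come from one family of three-generator presentations, and the only algebraic tool is comparison of leading terms.
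\end{abstract}

\maketitle

\section{Introduction}

Stabilisation often erases the differences between the objects one wants to classify. A stably free module becomes free when a large enough free module is added to it. Two finite $2$-complexes with the same fundamental group become homotopy equivalent when suitable numbers of $2$-spheres are wedged on \cite{Wh39}. One might hope that nothing is lost by stabilising objects which are already large. Nicholson \cite{Ni21} showed that this fails, in both settings, for any notion of `large' given by a bound independent of the group. The purpose of this article is to give an elementary proof of his main theorems.

We first fix terminology. Two $\Z G$-modules are \textit{$\Aut(G)$-isomorphic} if they become isomorphic when the action on one of them is twisted by an automorphism of $G$. For $n \ge 2$, a \textit{$(G,n)$-complex} is a connected $n$-dimensional CW-complex with fundamental group $G$ and $(n-1)$-connected universal cover. The \textit{level} of a finite $(G,n)$-complex $X$ is the amount by which $(-1)^n\chi(X)$ exceeds its minimum over all finite $(G,n)$-complexes. Throughout,
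\[ B = \langle y,t \mid tyt^{-1} = y^2 \rangle \cong \Z[\tfrac12] \rtimes \Z \]
is the Baumslag--Solitar group $BS(1,2)$, and $B^{\ast k}$ is the free product of $k$ copies of $B$.

\begin{thmx} \label{thm:A}
Let $k \ge 1$ and $d \ge 2$, and let $G = B^{\ast k} \ast \Z^d$, a finitely presented group of cohomological dimension $d$. There are infinitely many $\Z G$-modules $S$, no two of them $\Aut(G)$-isomorphic, such that $S \oplus \Z G \cong \Z G^{k+1}$ and $\Z G$ is not a direct summand of $S$.
\end{thmx}

\begin{thmx} \label{thm:B}
Let $n \ge 2$ and $k \ge 0$. Let $G = B^{\ast k}$ if $k \ge 1$, and $G = B \times \Z/2$ if $k=0$. There are infinitely many homotopy types of finite $(G,n)$-complexes $X$ at level $k$ such that $X \not\simeq X' \vee S^n$ for every finite $(G,n)$-complex $X'$. For $k \ge 1$, they satisfy $X \vee S^n \simeq Y_k \vee (k+1)S^n$, where $Y_k$ is a finite aspherical $2$-complex.
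\end{thmx}

\begin{thmx} \label{thm:C}
Let $G$ be the free product of a countable infinity of copies of $B$. Then $\Z G$ has non-free stably free modules of every rank $k \ge 1$.
\end{thmx}

These prove Theorems A$'$, B$'$ and C of \cite{Ni21}, using different groups. Theorems A and B of that paper follow by comparing $S$ with $\Z G^k$, and $X$ with $Y_k \vee kS^2$. The case $n=2$ of Theorem \ref{thm:B} answers Problem D5 in Wall's list \cite{Wa79}.

\subsection{The examples}

All of our examples are derived from the presentations
\[ \mathcal{P}_q = \langle y,t,z \mid tyt^{-1} = y^2, \ yzy^{-1} = z^3, \ tzt^{-1} = z^q \rangle, \qquad q \ge 1. \]
For even $q$ the relations force $z=1$. So $\mathcal{P}_q$ presents $B$, and the second homotopy module is the kernel of the split surjection $\Z B^2 \to \Z B$ given by $y-3$ and $t-q$. The wedge of $k$ copies of this $2$-complex has level $k$. We will see that, for a prime $p \ge 5$, the second homotopy module of the wedge maps onto $\F_p[B^{\ast k}]$ exactly when $p$ divides $q$. This one fact both excludes a sphere summand and distinguishes infinitely many values of $q$. For odd $q$, the same presentations define $B \times \Z/2$ and give the examples at level $0$.

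\subsection{Relation to earlier work}

The proof in \cite{Ni21} starts from the trefoil group, whose exotic modules and $2$-complexes were discovered by Dunwoody \cite{Du72,Du76}. It quotes the infinite family of modules of Berridge--Dunwoody \cite{BD79} and their realisation by Harlander--Jensen \cite{HJ06}. It reaches higher rank through Bergman's structure theorems for modules over coproducts \cite{Be74} and the stable finiteness theorem of Elek--Szab\'o \cite{ES04}, and it controls automorphisms with the Kurosh subgroup theorem. Higher dimensions and level $0$ are handled by iterating a construction of Lustig \cite{Lu93} and applying a realisation theorem for algebraic complexes.

We use none of these results. Apart from normal forms in groups, we assume only basic algebraic topology as in \cite{Ha02}. One saving is that $B$ is metabelian, so we can compute in its group algebra directly. There is then no need to pass to a quotient group and prove it characteristic. Another is that non-zero linear forms on our rank one modules are injective, which reduces the free product step to a direct argument of less than a page.

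Several ideas are borrowed. The plan of inducing rank one modules from the factors of a free product is that of \cite{Ni21}, where it is credited to Evans. Separating modules by the primes at which they become free is due to Berridge--Dunwoody. Proposition \ref{prop:free-product} is a special case of Bergman's results, and our proof is a pared-down version of his leading term method. Proposition \ref{prop:rank-one} uses a degree argument in a skew Laurent ring of the kind found in \cite{BD79} and in Stafford \cite{St85}. Non-free stably free modules of rank one over solvable groups go back to Artamonov \cite{Ar83} and Lewin \cite{Le82}. Thomas \cite{Th23} constructed such modules over $BS(m,m\pm1)$, and Mannan \cite{Ma23} realised a module of Stafford's type over the Klein bottle group. The collapse of $z$ in $\mathcal{P}_q$ is in the spirit of the three-generator presentation of the trivial group in Higman's paper \cite{Hi51}.

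A second route to Theorem B of \cite{Ni21} follows from Nicholson's recent paper \cite{Ni26}, which converts a non-trivial stably trivial vector bundle into a pair of $2$-complexes. That construction also controls the number of stabilisations needed, which ours does not. However, its complexes have free second homotopy modules, so it does not yield Theorem \ref{thm:A}, and it takes a non-free stably free module over an auxiliary ring as input.

\subsection*{Organisation of the paper}

Section \ref{s:B} constructs the rank one modules and Section \ref{s:free-products} treats free products. Theorems \ref{thm:A} and \ref{thm:C} are proved in Section \ref{s:proof-A}, and Theorem \ref{thm:B} in Section \ref{s:proof-B}. Modules are left modules, $p$ is always a prime, and $M/p$ means $M/pM$.

\section{Stably free modules of rank one} \label{s:B}

The following observation will be used three times.

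\begin{lemma} \label{lemma:fixed}
Let $B$ act on a set, and let $e$ be a point with $tye = yte$. Then $ye = e$.
\end{lemma}

\begin{proof}
We have $y^2te = tye = yte$, so $yte = te$. Hence $tye = te$, and so $ye=e$.
\end{proof}

For an integer $q \ge 1$, define
\[ \partial_q : \Z B^2 \to \Z B, \qquad (v,w) \mapsto v(y-3) + w(t-q). \]
Let $P_q$ be its kernel, and let $P_{q,p}$ be the kernel of its reduction $\F_p B^2 \to \F_p B$.

\begin{lemma} \label{lemma:onto}
If $q$ is even, then $\partial_q$ is surjective. Hence $P_q \oplus \Z B \cong \Z B^2$ and $P_q/p \cong P_{q,p}$.
\end{lemma}

\begin{proof}
The cokernel is generated by an element $e$ with $ye=3e$ and $te=qe$. Since $tye = 3qe = yte$, Lemma \ref{lemma:fixed} gives $2e=0$. So $te = qe = 0$ and $e=0$. Thus $\partial_q$ is a surjection onto a free module, and the other claims hold because it splits.
\end{proof}

\begin{prop} \label{prop:rank-one}
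Let $q \ge 1$ and $p \ge 5$.
\begin{enumerate}[\normalfont (i)]
\item If $p \mid q$, then $P_{q,p} \cong \F_p B$.
\item If $p \nmid q$, then $P_{q,p}$ is not cyclic, and every non-zero homomorphism $P_{q,p} \to \F_p B$ is injective but not surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Write $R = \F_p B$. In case (i), $t-q = t$ is a unit of $R$, so projection to the first coordinate is an isomorphism $P_{q,p} \to R$.

Now suppose that $p \nmid q$. We have $R = \bigoplus_{i \in \Z} \Lambda t^i$, where $\Lambda$ is the commutative domain with $\F_p$-basis $\{y^r : r \in \Z[\frac12]\}$. Multiplication is given by $tf = \sigma(f)t$ for $f \in \Lambda$, where $\sigma(y^r) = y^{2r}$. The \textit{width} of a non-zero element of $R$ is the difference between its highest and lowest exponents of $t$. If two elements have top terms $ft^i$ and $gt^j$, then their product has top term $f\sigma^i(g)t^{i+j}$, and likewise for bottom terms. So $R$ is a domain and widths add under multiplication.

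Projection to the first coordinate therefore identifies $P_{q,p}$ with the left ideal $I$ of those $v$ for which $v(y-3) \in R(t-q)$. Since $R(t-q)$ is the kernel of the left $\Lambda$-linear map $R \to \Lambda$, $t^i \mapsto q^i$, we obtain
\[ I = \Big\{ \sum_i f_it^i \ : \ \sum_i q^i f_i a_i = 0 \Big\}, \qquad \text{where } a_i = \sigma^i(y-3). \]
In particular, $I$ has no element of width $0$, and it contains $s_0 = qa_1 - a_0t$. As $a_1 - (y+3)a_0 = 6$, we have $\Lambda a_0 + \Lambda a_1 = \Lambda$. So $I$ also contains an element of the form $s_1 = g_0 + g_1t + t^2$.

Suppose that $I = Rs$. Since $s_0 \in Rs$, the width of $s$ is $1$. After multiplying on the left by a power of $t$, we may write $s = f_0 + f_1t$. Since $s_1 \in Rs$, comparison of top terms shows that $f_1$ is a unit of $\Lambda$. The equation $f_0a_0 + qf_1a_1 = 0$ now gives $a_1 \in \Lambda a_0$, and so $\Lambda a_0 = \Lambda$. This is false, because every non-zero multiple of $y-3$ involves at least two powers of $y$. Hence $I$ is not cyclic.

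Finally, let $0 \ne s \in I$ have top term $gt^{i+1}$. Then $a_is + gt^is_0 \in I$ is zero or has smaller width than $s$. Repeating this step until we reach zero gives $fs = rs_0$ with $0 \ne f \in \Lambda$ and $r \in R$, and $r \ne 0$ since $R$ is a domain. For a homomorphism $c : I \to R$ we get $fc(s) = rc(s_0)$, so $c(s)=0$ if and only if $c(s_0)=0$. Thus $c$ is zero or injective. It cannot be bijective, since $I$ is not cyclic.
\end{proof}

\section{Modules over free products} \label{s:free-products}

The next result is all that we need in order to pass from rank one to rank $k$.

\begin{prop} \label{prop:free-product}
Let $\F$ be a field and let $G = G_1 \ast \cdots \ast G_m$. For each $j$, let $M_j$ be a finitely generated $\F G_j$-module such that every non-zero homomorphism $M_j \to \F G_j$ is injective but not surjective. Then $\bigoplus_j \F G \otimes_{\F G_j} M_j$ has no surjection onto $\F G$.
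\end{prop}

\begin{proof}
Regard the elements of $G$ as reduced words whose letters are the non-trivial elements of the $G_j$, and write $|g|$ for the length of $g$. Well-order the letters. Then order $G$ by length, and order words of equal length lexicographically, reading from the right. This is a well-ordering. The \textit{leading word} of a non-zero element of $\F G$ is the largest word in its support. Let $U_j$ (resp.\ $W_j$) be the set of words, including $1$, which do not begin (resp.\ end) with a letter of $G_j$. Then
\[ \F G = \bigoplus_{u \in U_j} \F G_j \, u = \bigoplus_{w \in W_j} w \, \F G_j. \]

A surjection as in the statement amounts to a family of $\F G_j$-linear maps $\phi_j : M_j \to \F G$ whose images generate $\F G$ as a left ideal. Suppose that such a family exists. Write $\phi_j(s) = \sum_{u \in U_j} c_{j,u}(s)u$, where only finitely many of the homomorphisms $c_{j,u} : M_j \to \F G_j$ are non-zero. If $\phi_j \ne 0$, let $u_j$ be the largest $u$ with $c_{j,u} \ne 0$, and put $c_j = c_{j,u_j}$. If $\phi_j=0$, put $u_j = -\infty$. Choose the family so that $(u_1, \dots, u_m)$ is lexicographically least.

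Let $\phi_j \ne 0$ and $0 \ne s \in M_j$. Since $c_j$ is injective and not surjective, $c_j(s) \notin \F$. So the leading word of $c_j(s)$ is a letter $h$ of $G_j$. We claim that
\begin{equation} \label{eq:leading}
\text{for every $w \in W_j$, the leading word of $w\phi_j(s)$ is the reduced word $whu_j$.}
\end{equation}
Indeed, $whu_j$ lies in the support, and every word in the support has the form $wgu$ with $g \in G_j$, $u \in U_j$ and $u \le u_j$. If $g=1$ or $|u| < |u_j|$, this word is shorter than $whu_j$. Otherwise it is reduced and has the same length, and either $u<u_j$, or $u=u_j$ and $g \le h$. This proves \eqref{eq:leading}.

Now write $1$ as a finite sum of non-zero terms $w\phi_j(s)$ with $w \in W_j$, using each pair $(j,w)$ at most once. By \eqref{eq:leading}, no term has leading word $1$. The largest leading word must therefore cancel. So two terms $w\phi_j(s)$ and $w'\phi_i(s')$ with $(j,w) \ne (i,w')$ have the same leading word, say
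\[ whu_j = w'h'u_i, \qquad |u_j| \ge |u_i|. \]
If $|u_j| = |u_i|$, then $w=w'$ and $h=h'$, which forces $j=i$ and is a contradiction. So $|u_j|>|u_i|$. Hence $i \ne j$, and $u_j = vh'u_i$ for a possibly empty final segment $v \in W_i$ of $w'$. By \eqref{eq:leading}, $u_j$ is the leading word of $v\phi_i(s')$. Let $\xi$ be the scalar multiple of $v\phi_i(s')$ in which $u_j$ has coefficient $1$, and replace $\phi_j$ by the $\F G_j$-linear map
\[ \phi_j'(x) = \phi_j(x) - c_j(x)\xi = \sum_{u<u_j} c_{j,u}(x)u - c_j(x)(\xi - u_j). \]
The images still generate $\F G$, because $\xi \in \F G \, \phi_i(M_i)$ and $i \ne j$. Each word in the support of $\xi-u_j$, written as $gu$ with $g \in G_j$ and $u \in U_j$, satisfies $u \le gu < u_j$. So $\phi_j'$ takes values in $\bigoplus_{u<u_j} \F G_j \, u$. This contradicts the minimality of the family.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:C}} \label{s:proof-A}

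Let $k \ge 1$ and let $G = B_1 \ast \cdots \ast B_k \ast H$, where each $B_j$ is a copy of $B$ and $H$ is any group. For even $q \ge 2$, define
\[ S_q = \bigoplus_{j=1}^k \Z G \otimes_{\Z B_j} P_q. \]
Both theorems are special cases of the following.

\begin{thm} \label{thm:modules}
The modules $S_q$ have the following properties.
\begin{enumerate}[\normalfont (i)]
\item $S_q \oplus \Z G \cong \Z G^{k+1}$.
\item For $p \ge 5$, there is a surjection $S_q \to \F_p G$ if and only if $p \mid q$.
\item $\Z G$ is not a direct summand of $S_q$.
\item No two of the modules $S_{2p}$, for $p \ge 5$, are $\Aut(G)$-isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lemma:onto}, $(\Z G \otimes_{\Z B_j} P_q) \oplus \Z G \cong \Z G^2$. Applying this to each summand in turn gives (i).

The same lemma gives $S_q/p \cong \bigoplus_j \F_p G \otimes_{\F_p B_j} P_{q,p}$. If $p \mid q$, this is $\F_p G^k$ by Proposition \ref{prop:rank-one}(i). If $p \nmid q$, it has no surjection onto $\F_p G$ by Propositions \ref{prop:rank-one}(ii) and \ref{prop:free-product}, where the factor $H$ is given the zero module. This proves (ii).

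A module with a summand $\Z G$ maps onto $\F_p G$ for every $p$, so (iii) follows from (ii). Twisting $\F_p G$ by an automorphism of $G$ does not change its isomorphism class. So the property of mapping onto $\F_p G$ is preserved by $\Aut(G)$-isomorphism, and (iv) follows from (ii) as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}]
Let $Y$ be the presentation complex of $\langle y,t \mid tyt^{-1}=y^2 \rangle$, and let $Y_k$ be the wedge of $k$ copies of $Y$. A graph of aspherical complexes with $\pi_1$-injective edge maps is aspherical \cite[Theorem 1B.11]{Ha02}. Since $Y$ is the mapping torus of a degree two map of the circle, it follows that $Y$, $Y_k$ and $Y_k \vee (S^1)^d$ are aspherical.

For Theorem \ref{thm:A}, take $H = \Z^d$ in Theorem \ref{thm:modules}. Then $G$ has a finite $d$-dimensional classifying space and contains $\Z^d$, so $\cd(G)=d$. For Theorem \ref{thm:C}, take $H$ to be the free product of all but the first $k$ factors.
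\end{proof}

\section{Proof of Theorem \ref{thm:B}} \label{s:proof-B}

We treat the cases $k \ge 1$ and $k=0$ in turn, keeping the notation $Y$ and $Y_k$. The two cases correspond to the two parities of $q$.

\begin{lemma} \label{lemma:group}
If $q$ is even, then $\mathcal{P}_q$ presents $B$, with $z=1$. If $q$ is odd, then $\mathcal{P}_q$ presents $B \times \langle z \mid z^2 \rangle$.
\end{lemma}

\begin{proof}
Let $B$ act by conjugation on the group presented by $\mathcal{P}_q$. Both $ty$ and $yt$ send $z$ to $z^{3q}$, so $z^3=z$ by Lemma \ref{lemma:fixed}. We may therefore add the relation $z^2=1$. The second relation of $\mathcal{P}_q$ then says that $z$ commutes with $y$. The third says that $z=1$ if $q$ is even, and that $z$ commutes with $t$ if $q$ is odd.
\end{proof}

To compute levels, write $b_i$ for Betti numbers over $\F_2$. Any finite $(G,n)$-complex $X$ is the $n$-skeleton of a $K(G,1)$. So $b_i(X) = b_i(G)$ for $i<n$ and $b_n(X) \ge b_n(G)$, which gives
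\begin{equation} \label{eq:bound}
(-1)^n\chi(X) \ \ge \ \sum_{i=0}^n (-1)^{n-i} b_i(G).
\end{equation}
To distinguish complexes, we use the fact that a homotopy equivalence of $(G,n)$-complexes induces an $\Aut(G)$-isomorphism on $\pi_n$.

\subsection{Complexes with non-minimal Euler characteristic}

Let $k \ge 1$, let $G = B^{\ast k}$ and let $q$ be even. We form a complex $X_q$ by attaching two $n$-cells to $Y \vee S^{n-1}$. For $n=2$, it is the presentation complex of $\mathcal{P}_q$. For $n \ge 3$, the $\Z B$-module $\pi_{n-1}(Y \vee S^{n-1})$ is free on the class $e$ of the sphere, and we attach the cells along $(y-3)e$ and $(t-q)e$.

In both cases $Y \subseteq X_q$ induces an isomorphism on $\pi_1$, using Lemma \ref{lemma:group} when $n=2$. The relative chain complex $C_*(\wt X_q, \wt Y)$ of the universal covers is $\partial_q : \Z B^2 \to \Z B$, placed in degrees $n$ and $n-1$. For $n=2$ this holds because the Fox derivatives of $yzy^{-1}z^{-3}$ and $tzt^{-1}z^{-q}$ with respect to $z$, evaluated in the group presented by $\mathcal{P}_q$, are
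\begin{equation} \label{eq:fox}
y-(1+z+z^2) \qquad \text{and} \qquad t-(1+z+\cdots+z^{q-1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B} for $k \ge 1$]
Let $X \supseteq Y_k$ be the wedge of $k$ copies of $X_q$. The boundary map of $C_*(\wt X, \wt Y_k)$ is $\bigoplus_j \Z G \otimes_{\Z B_j} \partial_q$. By Lemma \ref{lemma:onto}, it is surjective with kernel $S_q$, where we take $H=1$. Since $\wt Y_k$ is contractible, the Hurewicz theorem shows that $X$ is a $(G,n)$-complex with $\pi_n(X) \cong S_q$.

If $X \simeq X' \vee S^n$, then $\pi_n(X)$ has a summand $\Z G$, contrary to Theorem \ref{thm:modules}(iii). By Theorem \ref{thm:modules}(iv), the values $q=2p$ with $p \ge 5$ give distinct homotopy types.

As $Y_k$ is a $2$-dimensional $K(G,1)$, the right side of \eqref{eq:bound} equals $(-1)^n\chi(Y_k)$. This bound is attained by the $(G,n)$-complex $Y_k \vee D^n$. Now $X$ is obtained from $Y_k$ by adding $k$ cells of dimension $n-1$ and $2k$ cells of dimension $n$, so it has level $k$.

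Finally, attach an $n$-cell to $X_q$ along $S^{n-1}$. This sphere is null-homotopic in $X_q$, so the result is homotopy equivalent to $X_q \vee S^n$. The result is also obtained from $Y \vee D^n$ by attaching two $n$-cells along null-homotopic maps. Hence $X_q \vee S^n \simeq Y \vee 2S^n$. Applying this to each copy of $X_q$ in turn gives $X \vee S^n \simeq Y_k \vee (k+1)S^n$.
\end{proof}

\subsection{Complexes with minimal Euler characteristic}

Let $G = B \times \langle z \mid z^2 \rangle$ and let $q = 2m+1$ be odd. Inside the classifying space $Y \times \RP^\infty$ of $G$, consider the $n$-dimensional subcomplexes
\[ Z = Y \times \RP^{n-2}, \qquad W = Z \cup (\{\ast\} \times \RP^{n-1}), \]
where $\ast$ is the only vertex of $Y$. Thus $W$ is $Z$ with one $(n-1)$-cell added. Let $\wh Z$ and $\wh W$ be their preimages in the universal cover $\wt Y \times S^\infty$. Then $\wh Z = \wt Y \times S^{n-2} \simeq S^{n-2}$. Also $\wh W$ is $(n-2)$-connected, since it contains the $(n-1)$-skeleton of $\wt Y \times S^\infty$. So the pair $(\wh W, \wh Z)$ gives an exact sequence
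\[ 0 \to H_{n-1}(\wh W) \to \Z G \to \wt H_{n-2}(S^{n-2}) \to 0. \]
The last module is $\Z$, with $B$ acting trivially and $z$ acting by the degree $(-1)^{n-1}$ of the antipodal map. This identifies $H_{n-1}(\wh W)$ with the left ideal $J \subseteq \Z G$ generated by $y-1$, $t-1$ and the central element $N = 1+(-1)^nz$.

\begin{lemma} \label{lemma:J}
The left ideal $J$ is generated by $\alpha = y-1-N$ and $\beta = t-1-mN$.
\end{lemma}

\begin{proof}
Clearly $\alpha, \beta \in J$. Let $e$ be the class of $1$ in $\Z G/(\Z G\alpha + \Z G\beta)$, so that $ye = (1+N)e$ and $te = (1+mN)e$. Since $N$ is central, $tye = yte$. Lemma \ref{lemma:fixed} gives $ye=e$, and then $Ne=0$ and $te=e$. Hence $Je=0$.
\end{proof}

We form $X_q$ by attaching two $n$-cells to $W$. For $n \ge 3$, attach them along $\alpha, \beta \in J \cong \pi_{n-1}(W)$. The result is a $(G,n)$-complex by Lemma \ref{lemma:J}. For $n=2$ we have $W = Y \vee S^1$, and we take $X_q$ to be the presentation complex of $\mathcal{P}_q$. It has fundamental group $G$ by Lemma \ref{lemma:group}, and the derivatives \eqref{eq:fox} are now equal to $\alpha$ and $\beta$.

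In both cases $\pi_n(X_q) \cong H_n(\wt X_q) \cong H_n(\wt X_q, \wh Z)$. So there is an exact sequence
\begin{equation} \label{eq:seq}
0 \to \pi_n(X_q) \to \Z G^2 \xrightarrow{\ (v,w) \mapsto v\alpha + w\beta \ } \Z G \to \Z \to 0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B} for $k=0$]
The complex $Y$ has the homology of a circle. Hence $\chi(Z)=0$, and counting the three additional cells gives $(-1)^n\chi(X_q) = 1$. By the K\"unneth formula, $b_0(G)=1$ and $b_i(G)=2$ for $i \ge 1$, so the right side of \eqref{eq:bound} is also $1$. Thus $X_q$ has level $0$. In particular $X_q \not\simeq X' \vee S^n$, since $X'$ would violate \eqref{eq:bound}.

Let $p \ge 5$. The sequence \eqref{eq:seq} consists of free abelian groups, so it stays exact modulo $p$. It remains exact after multiplying by the central idempotent $N/2 \in \F_p G$. On $N \F_p G \cong \F_p B$ the element $N$ acts as $2$, so $\alpha$ and $\beta$ become $y-3$ and $t-q$. Therefore
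\[ N \cdot (\pi_n(X_q)/p) \cong P_{q,p}, \]
with $z$ acting by $(-1)^n$. By Proposition \ref{prop:rank-one}, this $\Z G$-module is cyclic if and only if $p \mid q$.

Since $z$ is the only element of order two in $G$, every automorphism of $G$ fixes $N$. So whether $N \cdot (\pi_n(X_q)/p)$ is cyclic depends only on the homotopy type of $X_q$. Letting $q$ run through the primes $\ge 5$, we obtain infinitely many homotopy types.
\end{proof}

\end{document}
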